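\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[Finite covers and closed geodesics]{Exotic structures on hyperbolic manifolds via finite covers and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

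\begin{document}

\begin{abstract}
Basu and Biswas recently used the $EO$-cohomology of projective spaces to find new dimensions in which a closed complex or quaternionic hyperbolic manifold has an exotic smooth structure of negative curvature. We give a short proof of their theorem, in a stronger form, which needs no such computation. In the complex case we pass to a finite cover whose top cell splits off stably, so that every exotic sphere changes the smooth structure. In the quaternionic case we alter the smooth structure along a closed geodesic and detect the change in ordinary cohomology. This works in every quaternionic dimension $m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A closed locally symmetric manifold of negative curvature and dimension at least $3$ is determined up to homothety by its fundamental group \cite{Mos73}. In dimensions at least $5$, every closed manifold of the same homotopy type is homeomorphic to it, by a theorem of Farrell and Jones \cite{FJ93b}. The two need not be diffeomorphic, even when both are negatively curved. The first examples were connected sums of real hyperbolic manifolds with exotic spheres \cite{FJ89}.

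Farrell and Jones \cite{FJ94} went on to find complex hyperbolic examples in complex dimensions $4$ and $4k+1$, $k\geq 1$, and Kasilingam \cite{Kas15} added the dimensions $7$ and $8$. Aravinda and Farrell treated the Cayley plane \cite{AF03} and the quaternionic dimensions $2$, $4$ and $5$ \cite{AF04}, and asked whether all dimensions occur. Recently Basu and Biswas \cite[Theorem A]{BB26} gave further infinite families of complex and quaternionic dimensions. In this paper we give a short proof of the following statement, which contains theirs. Here $\Theta_n$ is the group of homotopy $n$-spheres.

\begin{thma} (Theorem \ref{complex}, Proposition \ref{spheres} and Theorem \ref{quat})\\
a) Let $m\geq 3$ be such that $\Theta_{2m}\neq 0$, and let $\epsilon>0$. There is a closed complex hyperbolic manifold $M$ of real dimension $2m$, and a Riemannian manifold $N$ with sectional curvatures in $[-4-\epsilon,-1+\epsilon]$, which is homeomorphic but not diffeomorphic to $M$. The hypothesis holds for
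\begin{equation}\label{dims}
\begin{aligned}
&m\in\{36t+5,\ 36t+10,\ 36t+20\}, && t\geq 0,\\
&m=s(p^2-p-1), && p\geq 5 \text{ prime},\ 1\leq s\leq (p-1)^2.
\end{aligned}
\end{equation}
b) For every $m\geq 2$ there is a closed quaternionic hyperbolic manifold $M$ of real dimension $4m$, and a negatively curved manifold $N$ which is homeomorphic but not diffeomorphic to $M$.
\end{thma}

The complex dimensions in \cite{BB26} are those of \eqref{dims} with $s$ of the form $r+kp$, where $1\leq k\leq r-1$ if $r\leq \frac{p-1}{2}$, and $1\leq k\leq r-2$ if $\frac{p-1}{2}<r\leq p-1$. All these values satisfy $s\leq p-1+(p-3)p<(p-1)^2$. The quaternionic dimensions there are $18t+5$, $18t+10$, and certain numbers $s(p^2-p-1)/2$.

The proof in \cite{BB26} follows \cite{FJ94} in comparing $M$ with its compact dual $\C P^m$ or $\Hyp P^m$. One must then show that a particular exotic sphere changes the smooth structure of the projective space, and this is the purpose of the $EO$-theory computations. We work on $M$ itself, where finite covers and closed geodesics are available. In particular, we do not recover the results of \cite{BB26} on projective spaces or on free actions, and our manifold $N$ in b) is not constructed as a connected sum.

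\subsection{The concordance inertia group}
Let $M$ be a smooth manifold of dimension $n\geq 5$. Concordance classes of smooth structures on the underlying topological manifold correspond bijectively to $[M,\Top/O]$, with the given structure corresponding to $0$. This classification also holds relative to a closed subset, and it is compatible with open embeddings and with products by smooth manifolds \cite[Essay IV]{KS77}. The space $\Top/O$ is an infinite loop space \cite{BV73}, and $\pi_n(\Top/O)=\Theta_n$. If $M$ is closed and oriented, and $q:M\to S^n$ has degree one, then $M\#\Sigma$ is classified by $q^*\Sigma$. The concordance inertia group is
\[ I_c(M)=\Ker\big(q^*:\Theta_n\to [M,\Top/O]\big).\]

\begin{thmb} (Theorem \ref{split})
For every $m\geq 3$ there is a closed complex hyperbolic manifold of complex dimension $m$, all of whose finite covers $M$ have $I_c(M)=0$.
\end{thmb}

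For real hyperbolic manifolds, this is deduced in \cite{FJ89} from the existence of stably parallelizable covers. Complex hyperbolic manifolds have no such covers, since their rational Pontryagin classes are non-zero. However, the argument only needs the tangent bundle to be stably \emph{fibre homotopy} trivial. We observe that this holds once the first Chern class is sufficiently divisible and a certain flat bundle is trivial. Covers with divisible Chern class were constructed by Stover and Toledo \cite{ST22} and by Hill \cite{Hil21}. We include a proof, starting from Kazhdan's lattices with positive first Betti number.

To deduce Theorem A a), we quote two facts which are also quoted in \cite{BB26}. These are the pinched metric of \cite{FJ94} on a connected sum, and the non-vanishing of the stable stems in the dimensions $2m$ given by \eqref{dims}.

\subsection{Twisting along a closed geodesic}
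Given a framed circle in an $n$-manifold $M$ and a diffeomorphism $f$ of $S^{n-2}$, one may remove a tube $S^1\times D^{n-1}$ and glue it back by $\id\times f$. This gives a smooth structure $M_f$ on $M$. The construction was used for real hyperbolic manifolds by Farrell and Jones \cite{FJ93a} and by Bustamante and Tshishiku \cite{BT19}. It suits the quaternionic case because it draws on $\Theta_{4m-1}$, whose order always has a large prime factor.

\begin{thmc} (Proposition \ref{detect} and Proposition \ref{metric}) Let $m\geq 2$.\\
a) There are an odd prime $\ell$ and a diffeomorphism $f$ of $S^{4m-2}$ such that $M_f$ is not concordant to $M$ whenever $M$ is a closed oriented $4m$-manifold and the circle is non-zero in $H_1(M;\F_\ell)$.\\
b) Let $W$ be the quotient of quaternionic hyperbolic $m$-space by a hyperbolic isometry. For every $f$, the twist $W_f$ along the closed geodesic has a negatively curved metric which agrees with that of $W$ outside a compact set.
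\end{thmc}

Theorem A b) follows by embedding this compact set in a closed manifold.

\begin{notation} We use the following conventions.
\begin{itemize}
\item Manifolds and covers are connected, and $f$ always preserves orientation.
\item Complex and quaternionic hyperbolic spaces are scaled to have sectional curvatures in $[-4,-1]$.
\item $\pi_*^s$ denotes stable homotopy, and $BG$ is the classifying space for stable spherical fibrations.
\end{itemize}
\end{notation}

\subsection{Organization}
Theorem B is proved in \S\ref{topcell} and Theorem C in \S\ref{twist}. These two sections are independent. Theorem A is deduced in \S\ref{appl}.

\section{The top cell of a complex hyperbolic manifold}\label{topcell}

In this section $X$ is complex hyperbolic $m$-space, viewed as the space of negative lines in $\C^{m,1}$, and $\omega$ is its K\"ahler form. We write $L$ for the tautological line bundle on $X$ and on its quotients. By a theorem of Kazhdan \cite{Kaz77} (see also \cite[Chapter VIII]{BW00}), there is a torsion-free cocompact arithmetic lattice $\Gamma\subset SU(m,1)$ with $H^1(\Gamma\backslash X;\R)\neq 0$. We fix such a lattice. Being arithmetic, it has a dense commensurator in $SU(m,1)$.

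\subsection{Divisibility of the Chern class}
The next proposition is due to Stover and Toledo \cite{ST22} and Hill \cite{Hil21}, as is the idea of proving it with products of classes of degree one. The use of the commensurator is in the spirit of Venkataramana \cite{Ven01}.

\begin{prop}\label{divisible}
For every $d\geq 1$, the class $c_1(L)$ becomes divisible by $d$ in the integral cohomology of some finite cover of $\Gamma\backslash X$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of real harmonic $2$-forms on $X$ which are invariant under some finite index subgroup of $\Gamma$. For such a subgroup $\Gamma'$, Hodge theory identifies $\mathcal H^{\Gamma'}$ with $H^2(\Gamma'\backslash X;\R)$. Averaging the pointwise inner product over a compact quotient defines an inner product on $\mathcal H$. Let $P\subset\mathcal H$ be the span of the cup products of two classes of degree one, taken over all finite covers. The commensurator acts on $\mathcal H$ by isometries, preserves $P$, and fixes $\omega$. We claim that $\omega\in P$.

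Let $\omega_0$ be the orthogonal projection of $\omega$ to $P^\Gamma$. If $\Gamma'$ is normal of finite index in $\Gamma$, the projection of $\omega$ to the finite dimensional space $P^{\Gamma'}$ is $\Gamma$-invariant, and so it equals $\omega_0$. Hence $\omega-\omega_0$ is orthogonal to all of $P$. This property determines $\omega_0\in P$ uniquely, so $\omega_0$ is fixed by the commensurator, and then by $SU(m,1)$. Every invariant $2$-form on $X$ is a multiple of $\omega$, so it remains to see that $\omega_0\neq 0$. The compact K\"ahler manifold $\Gamma\backslash X$ has positive first Betti number, and therefore carries a holomorphic $1$-form $\eta\neq 0$. The class of $i\eta\wedge\bar\eta$ lies in $P$, and its inner product with $\omega$ is a positive multiple of
\[ \int_{\Gamma\backslash X} i\eta\wedge\bar\eta\wedge\omega^{m-1}>0 .\]
This proves the claim.

The class $c_1(L)$ is represented by an invariant form, that is, by a multiple of $\omega$. So on some finite cover it is a sum of products of real classes of degree one. As the cup product is defined over $\mathbb Q$, there are an integer $k\geq 1$ and integral classes $a_j,b_j$ of degree one on this cover with
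\[ k\,c_1(L)=\sum_j a_jb_j \]
in integral cohomology. Each $a_j$ is a homomorphism from the fundamental group to $\Z$, so on a further finite cover $a_j=kd\,a_j'$ for all $j$. There the class $c_1(L)-d\sum_j a_j'b_j$ is killed by $k$. It is thus the Bockstein of a class in $H^1(-;\Z/k)$, and vanishes on one more finite cover.
\end{proof}

\subsection{The stable splitting}
We use the theorem of Deligne and Sullivan \cite{DS75} that a flat complex vector bundle over a finite complex becomes trivial on a finite cover.

\begin{theorem}\label{split}
Let $m\geq 3$. There is a finite cover $M_0$ of $\Gamma\backslash X$ such that, for every finite cover $M$ of $M_0$, the bundle $TM$ is stably fibre homotopy trivial and $I_c(M)=0$.
\end{theorem}

\begin{proof}
The homotopy groups of $BG$ are finite, so the group $[\C P^m,BG]$ has finite order $e$. Put $d=e\cdot m!$, and let $H$ be the Hopf bundle on $\C P^m$. In $K(\C P^m)$ we have $(H-1)^{m+1}=0$, and hence
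\[ H^{\otimes d}-1=\sum_{j=1}^m\binom dj (H-1)^j .\]
Each coefficient $\binom dj=\frac dj\binom{d-1}{j-1}$ is divisible by $e$, so $H^{\otimes d}$ is stably fibre homotopy trivial. Every complex line bundle on a $2m$-dimensional complex is pulled back from $H$, so the same holds for its $d$-th power.

On $\Gamma\backslash X$ the tangent bundle is $\Hom(L,L^\perp)$. Adding the trivial bundle $\Hom(L,L)$ gives $L^*\otimes E$, where $E=L\oplus L^\perp$ is the flat bundle with fibre $\C^{m,1}$. Choose a finite cover $M_0$ on which $E$ is trivial and, by Proposition \ref{divisible}, $L^*$ is a $d$-th power. On any finite cover $M$ of $M_0$, the bundle
\[ TM\oplus\C\cong (L^*)^{\oplus(m+1)} \]
is then stably fibre homotopy trivial.

It follows that the normal bundle of an embedding $M\subset S^{2m+k}$, for $k$ large, has Thom space homotopy equivalent to $S^k\wedge M_+$. The Pontryagin--Thom collapse gives a composite
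\[ S^{2m+k}\longrightarrow S^k\wedge M_+\longrightarrow S^k\wedge M\xrightarrow{\ \id\wedge q\ } S^{2m+k} \]
of degree $\pm1$. So $q$ has a stable right inverse. Since $\Top/O$ is an infinite loop space, $q^*:\Theta_{2m}\to[M,\Top/O]$ is injective.
\end{proof}

\section{Twisted smooth structures along a closed geodesic}\label{twist}

We first make the twist precise. Let $M$ be a smooth manifold of dimension $n=4m\geq 8$, and let
\[ U=S^1\times\{x\in\R^{n-1} : |x|<\rho\},\qquad 1<\rho\leq\infty, \]
be a tubular neighbourhood of a circle in $M$, which we call the core. For a diffeomorphism $f$ of $S^{n-2}$, define a homeomorphism $F:U\to U$ by
\[ F(z,ru)=(z,rf(u)),\qquad z\in S^1,\quad 0\leq r<\rho,\quad u\in S^{n-2}.\]
It is a diffeomorphism away from the core. Let $M_f$ be the smooth structure on $M$ which is unchanged away from the core, and which is pulled back by $F$ on $U$.

On $U$ this is the product of $S^1$ with a smooth structure on the ball. The latter is standard away from the origin, and represents the homotopy sphere $\Sigma_f=D^{n-1}\cup_f D^{n-1}$. By the naturality of the classification of smooth structures, $M_f$ is classified by
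\begin{equation}\label{class}
M\xrightarrow{\ \kappa\ } D^{n-1}/\partial D^{n-1}=S^{n-1}\xrightarrow{\ \Sigma_f\ }\Top/O,
\end{equation}
where $\kappa$ is the projection on $S^1\times D^{n-1}$ and is constant elsewhere. Every element of $\Theta_{n-1}$ is of the form $\Sigma_f$.

\subsection{Detection at a large prime}
We work at a prime so large that $\Theta_{n-1}$ is seen by the homology of $\Top/O$. For another use of odd primary localizations of $\Top/O$ in the study of hyperbolic manifolds, see \cite{BT21}.

\begin{prop}\label{detect}
For $m\geq 2$ there are an odd prime $\ell$ and a diffeomorphism $f$ of $S^{4m-2}$ with the following property. If $M$ is a closed oriented $4m$-manifold and the core is non-zero in $H_1(M;\F_\ell)$, then $M_f$ is not concordant to $M$.
\end{prop}

\begin{proof}
Put $k=4m-1$. The group $\Theta_k$ is finite, and the order of its subgroup $bP_{4m}$ is divisible by $2^{2m-1}-1$ \cite[\S 7]{KM63}. By Zsigmondy's theorem \cite{Zsi92}, every positive integer other than $1$ and $6$ is the multiplicative order of $2$ modulo some odd prime. Choose $\ell$ for which this order is $2m-1$. Then $\ell$ divides $|\Theta_k|$. Also $2(2m-1)$ divides $\ell-1$, so $\ell\geq k\geq 7$ and $k<2\ell-3$.

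Consider the Hurewicz homomorphism
\[ \Theta_k=\pi_k(\Top/O)\longrightarrow\pi_k^s(\Top/O)\longrightarrow H_k(\Top/O;\Z).\]
The first map is split injective, as $\Top/O$ is an infinite loop space. The finite groups $\pi_j^s$ have no $\ell$-torsion for $0<j<2\ell-3$ \cite{Ser51}, so the Atiyah--Hirzebruch spectral sequence shows that the second map is an isomorphism after localizing at $\ell$. Hence $\Theta_k\otimes\F_\ell$ injects into $H_k(\Top/O;\F_\ell)$.

Choose $f$ with $\Sigma_f\notin\ell\,\Theta_k$. Then some class in $H^k(\Top/O;\F_\ell)$ pulls back under $\Sigma_f$ to the generator of $H^k(S^k;\F_\ell)$. Under $\kappa$, this generator pulls back to the Poincar\'e dual of the core, which is non-zero. So the map \eqref{class} is not null-homotopic.
\end{proof}

\subsection{A negatively curved metric on the twisted tube}
Now let $X$ be quaternionic hyperbolic $m$-space, let $\gamma\in Sp(m,1)$ be a hyperbolic isometry, and let $W=\langle\gamma\rangle\backslash X$, with metric $g$. The axis of $\gamma$ projects to a closed geodesic. Its normal bundle is orientable, so it has an orthonormal framing. The normal exponential map then identifies $W$ with $S^1\times\R^{n-1}$, in such a way that $r=|x|$ is the distance to the geodesic. We form $W_f$ using $U=W$.

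As in \cite{FJ89}, we interpolate between the twisted and the untwisted metric across a long collar. We ask only that the level sets of $r$ remain strictly convex, and then obtain negative curvature by changing the coefficient of $dr^2$. Related constructions of negatively curved collars on a convex boundary appear in \cite{CEG23}.

\begin{prop}\label{metric}
For every $f$, the manifold $W_f$ has a metric of negative sectional curvature which equals $g$ for all large $r$.
\end{prop}

\begin{proof}
Let $V=S^1\times S^{n-2}$. The complement of the core is $V\times(0,\infty)$, and there $g=dr^2+g_r$ for a family of metrics $g_r$ on $V$. A dot will denote the derivative in $r$. The second fundamental form of a level set is $\frac12\dot g_r$. Since the curvature lies in $[-4,-1]$, the Riccati comparison theorem \cite{EH90} gives the usual bounds for tubes about a geodesic,
\begin{equation}\label{riccati}
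\tanh(r)\,g_r\leq\tfrac12\dot g_r\leq 2\coth(2r)\,g_r .
\end{equation}
In particular $\dot g_r>0$, and $g_r\geq(\cosh r/\cosh 1)^2g_1$ for $r\geq 1$.

\smallskip
\noindent\emph{Step 1: a convex interpolation.} Let $\varphi=\id\times f:V\to V$. Choose $a\geq 3$ so large that $g_{a-1}\geq\varphi^*g_3$. Let $\tau:(0,\infty)\to(0,3)$ be smooth, with $\dot\tau>0$ and $\tau(r)=r$ for $r\leq 2$. Let $\chi$ be smooth and non-decreasing, equal to $0$ for $r\leq a-1$ and to $1$ for $r\geq a$. Put
\[ h_r=(1-\chi)\,\varphi^*g_{\tau(r)}+\chi\,g_r,\qquad h=dr^2+h_r .\]
Then $h=F^*g$ for $r\leq 2$, and $h=g$ for $r\geq a$. The second fundamental form $B=\frac12\dot h_r$ is positive definite for all $r$, because
\[ \dot h_r=(1-\chi)\,\dot\tau\,\varphi^*\dot g_{\tau}+\chi\,\dot g_r+\dot\chi\,(g_r-\varphi^*g_{\tau}) \]
and the last term is non-negative by the choice of $a$.

\smallskip
\noindent\emph{Step 2: changing the radial coefficient.} For a smooth function $v(r)\geq 0$, put
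\[ \tilde h=e^{-2v}dr^2+h_r .\]
Every tangent $2$-plane has an $h$-orthonormal basis $Y$, $Z=T+b\,\partial_r$, with $Y$ and $T$ tangent to $V$. Thus $T\perp Y$ and $|T|^2+b^2=1$. For any metric write $Q(Y,Z)=\langle R(Y,Z)Z,Y\rangle$, which has the sign of the sectional curvature. Let $D=B(T,T)B(Y,Y)-B(T,Y)^2\geq 0$. We claim that
\begin{equation}\label{curv}
Q_{\tilde h}(Y,Z)=Q_h(Y,Z)-(e^{2v}-1)\,D-b^2\,\dot v\,B(Y,Y).
\end{equation}
To see this, expand
\[ Q_{\tilde h}(Y,Z)=Q_{\tilde h}(Y,T)+2b\,\tilde h\big(R_{\tilde h}(Y,T)\partial_r,Y\big)+b^2Q_{\tilde h}(Y,\partial_r).\]
For $\tilde h$, a level set has induced metric $h_r$, unit normal $e^v\partial_r$, and second fundamental form $e^vB$. The Gauss equation gives $Q_{\tilde h}(Y,T)=Q_{h_r}(Y,T)-e^{2v}D$. In the Codazzi equation both sides acquire the factor $e^v$, which is constant on the level set, so the middle term does not depend on $v$. The radial curvature equation gives
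\[ Q_{\tilde h}(Y,\partial_r)=-\tfrac12\ddot h_r(Y,Y)+|B(Y,\cdot)|^2-\dot v\,B(Y,Y).\]
Subtracting the same formulas for $v=0$ proves \eqref{curv}.

\smallskip
\noindent\emph{Step 3: the choice of $v$.} By compactness, there are $C,c>0$ such that on $V\times[2,a]$ the sectional curvatures of $h$ are at most $C$ and $B\geq c\,h_r$. There we also have $D\geq c^2|T|^2$. Choose a smooth $v\geq 0$ which rises quickly and then falls slowly, as follows.
\begin{itemize}
\item On $(0,2]$ we require $\dot v\geq 0$, with $v=0$ on $(0,1]$.
\item On $[2,a]$ we require $(e^{2v}-1)c^2>C$ and $c\,\dot v>C$.
\item On $[a,\infty)$ we require $\dot v\geq-\frac14$, with $v=0$ for large $r$.
\end{itemize}
On $(0,2]$ we have $h=F^*g$, so \eqref{curv} is at most $-1$. On $[2,a]$ it is less than $C-C|T|^2-Cb^2=0$. On $[a,\infty)$ we have $h=g$, and $B(Y,Y)\leq 3$ by \eqref{riccati}, so it is at most $-1+\frac34$. Thus $\tilde h$ is negatively curved, and it equals $g$ for large $r$. For $r\leq 1$ it equals $F^*g$. As $F:W_f\to W$ is a diffeomorphism, $\tilde h$ extends smoothly, with negative curvature, over the core of $W_f$.
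\end{proof}

\section{Applications to exotic smooth structures}\label{appl}

We now prove Theorem A. The passage from concordance to diffeomorphism is the standard argument of \cite{FJ89}, which we recall.

\begin{lemma}\label{rigid}
Let $M$ be a closed complex or quaternionic hyperbolic manifold of real dimension at least $5$. Let $N_1,N_2$ be smooth structures on $M$, classified by $\sigma_1,\sigma_2\in[M,\Top/O]$. If $N_1$ and $N_2$ are diffeomorphic, then $\sigma_1=\phi^*\sigma_2$ for an isometry $\phi$ of $M$. In particular, a structure diffeomorphic to $M$ is concordant to $M$.
\end{lemma}

\begin{proof}
A diffeomorphism $\psi:N_1\to N_2$ is a homeomorphism of $M$. By Mostow rigidity \cite{Mos73} it is homotopic to an isometry $\phi$. The homotopy defines a self homotopy equivalence of $M\times[0,1]$ which is a homeomorphism on the boundary. For a closed non-positively curved $M$ of dimension at least $5$, any such map is homotopic relative to the boundary to a homeomorphism \cite{FJ93b}. Pulling back $N_2\times[0,1]$ by this homeomorphism gives a concordance from $\psi^*N_2=N_1$ to $\phi^*N_2$.
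\end{proof}

\subsection{The complex hyperbolic case}
We use the metric of Farrell and Jones \cite[Proposition 3.19]{FJ94}. Given $\epsilon>0$, every closed complex hyperbolic manifold of complex dimension $m$ has a finite cover $M$ such that each $M\#\Sigma$, for $\Sigma\in\Theta_{2m}$, has a metric with sectional curvatures in $[-4-\epsilon,-1+\epsilon]$.

\begin{theorem}\label{complex}
Let $m\geq 3$ and $\epsilon>0$. There is a closed complex hyperbolic manifold $M$ of complex dimension $m$ such that, for all $\Sigma,\Sigma'\in\Theta_{2m}$,\\
(i) $M\#\Sigma$ is homeomorphic to $M$, and has a metric with sectional curvatures in $[-4-\epsilon,-1+\epsilon]$;\\
(ii) if $M\#\Sigma$ is diffeomorphic to $M\#\Sigma'$, then $\Sigma=\pm\Sigma'$.\\
In particular, $M\#\Sigma$ is not diffeomorphic to $M$ when $\Sigma\neq 0$.
\end{theorem}

\begin{proof}
Take $M_0$ from Theorem \ref{split}, and a finite cover $M$ of $M_0$ satisfying (i). Suppose that $M\#\Sigma$ and $M\#\Sigma'$ are diffeomorphic. By Lemma \ref{rigid}, $q^*\Sigma=(q\circ\phi)^*\Sigma'$ for an isometry $\phi$. The map $q\circ\phi$ has degree $\pm1$, so $q^*\Sigma=q^*(\pm\Sigma')$. Now (ii) follows from $I_c(M)=0$.
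\end{proof}

To complete Theorem A a), we record that exotic spheres exist in the listed dimensions.

\begin{prop}\label{spheres}
For $m$ as in \eqref{dims}, the group $\Theta_{2m}$ is non-zero.
\end{prop}

\begin{proof}
The homomorphism $\Theta_{2m}\to\pi_{2m}^s/\operatorname{Im}J$ has cokernel of order at most $2$ \cite{KM63}, and $\operatorname{Im}J$ has order at most $2$ in even degrees. So it suffices to know that $\pi_{2m}^s$ has odd torsion. For $t\geq 0$ and $1\leq i\leq 4$, the group $\pi^s_{72t+10i}$ has non-zero $3$-torsion \cite[Theorem 6.5]{BS23}. The cases $i=1,2,4$ give the first line of \eqref{dims}. For $p\geq 5$, the element $\beta_1\in\pi^s_{2(p^2-p-1)}$ has order $p$, and $\beta_1^s\neq 0$ for $s\leq(p-1)^2$; see \cite{LR94}, or the computation of Hopkins and Miller recorded in \cite[\S 2.4]{HMS17}. This gives the second line.
\end{proof}

\subsection{The quaternionic hyperbolic case}
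It remains to find a closed geodesic which is non-zero in homology modulo $\ell$ and has a wide embedded tube. The geodesic is fixed first, and the cover is chosen afterwards, by the familiar argument that centralizers in a residually finite group are separable (compare \cite{Lon87}).

\begin{theorem}\label{quat}
For every $m\geq 2$ there is a closed quaternionic hyperbolic manifold $M$ of quaternionic dimension $m$, and a negatively curved manifold which is homeomorphic but not diffeomorphic to $M$.
\end{theorem}

\begin{proof}
Take $\ell$ and $f$ from Proposition \ref{detect}. The group $Sp(m,1)$ has a cocompact arithmetic lattice \cite{Bor63}. For example, take the matrices over $\Z[\sqrt2]\{1,i,j,k\}$ which preserve $-\sqrt2\,|z_0|^2+|z_1|^2+\dots+|z_m|^2$. This lattice embeds in $GL_{8(m+1)}(\Z)$. Let $\Gamma$ be its subgroup of matrices congruent to the identity modulo $\ell$. As $\ell$ is odd, $\Gamma$ is torsion-free, so $\Gamma\backslash X$ is a closed oriented manifold. The reductions of $\Gamma$ modulo the powers of $\ell$ are finite $\ell$-groups, and they separate its elements. Hence $\Gamma$ is residually finite, and there is a surjection $\theta:\Gamma\to\Z/\ell$.

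Choose $\delta\in\Gamma$ with $\theta(\delta)\neq 0$. Since $\Gamma\backslash X$ is closed and negatively curved, the centralizer of $\delta$ is infinite cyclic, generated by a hyperbolic isometry $\gamma$. As $\delta$ is a power of $\gamma$, we have $\theta(\gamma)\neq 0$, and the centralizer of $\gamma$ is $\langle\gamma\rangle$. Apply Proposition \ref{metric} to $W=\langle\gamma\rangle\backslash X$, and choose $\rho>1$ such that the resulting metric on $W_f$ equals $g$ for $r\geq\rho-1$.

Let $K\subset X$ be a compact set which maps onto the tube $\{r\leq\rho\}\subset W$. The set
\[ A=\{\alpha\in\Gamma\setminus\langle\gamma\rangle : \alpha K\cap K\neq\emptyset\} \]
is finite, and none of its elements commutes with $\gamma$. Choose a finite quotient of $\Gamma$ in which the commutators $[\alpha,\gamma]$, for $\alpha\in A$, are all non-trivial. Let $\Gamma'\subset\Gamma$ be the preimage of the cyclic subgroup generated by the image of $\gamma$. Then $\Gamma'$ has finite index, contains $\gamma$, and is disjoint from $A$. So the covering map from $W$ to $M=\Gamma'\backslash X$ is injective on the tube.

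Form $M_f$ using $U=\{r<\rho\}\subset M$. It has the same underlying topological manifold as $M$. The metric of Proposition \ref{metric} on $U$, extended by the metric of $M$, is a negatively curved metric on $M_f$. The core is non-zero in $H_1(M;\F_\ell)$, because $\theta(\gamma)\neq 0$. By Proposition \ref{detect}, $M_f$ is not concordant to $M$, and by Lemma \ref{rigid} it is not diffeomorphic to $M$.
\end{proof}

\begin{rmk}
For $p\geq 5$, the detection criterion of \cite[\S 4]{BB26} depends on the residue of $m$ modulo $p$. It appears to be applied there to $m=(r+kp)(p^2-p-1)$ with the residue $r$, although $m\equiv -r\pmod p$. Using the residue $p-r$ would replace the condition $s\leq r(p-1)$ by $s\leq(p-r)(p-1)$, where $s=r+kp$. Our proofs do not depend on this point, and Theorem A contains the dimensions given by either condition.
\end{rmk}

\end{document}
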